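# A direct computation of the degree of the linear orbit of a plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi and Faber computed the degree of the PGL(3)-orbit closure of an arbitrary plane curve in terms of its components, flexes, and singularities. We give a short proof of their formula for the whole predegree polynomial. The main step is to factor the equation of the curve into branches and apply Gauss's lemma to the Taylor expansion of each factor. This reduces the problem to the volume of a polytope and the Segre class of a weighted complete intersection. Neither the limits of the curve nor the degrees of small orbits are needed.

## §0. Introduction

How many projective translates of a given plane curve pass through eight general points? For a reduced curve with finite stabilizer, the answer is the degree of the closure of its orbit under PGL(3). Aluffi and Faber [A-F3] determined this degree for every plane curve in characteristic 0, including reducible and nonreduced curves and curves with infinite stabilizer. Their answer is built from five types of terms, two attached to components of the curve and three to its special points.

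Their proof studies the projective normal cone of a base scheme in the space $\mathbb P^8$ of matrices. The components of this cone are found by classifying the limits of translates of the curve, and their multiplicities require a separate analysis; these two steps occupy the papers [A-F4]. The classes of the components come from the degrees of orbits of dimension less than 8, computed in [A-F2] by explicit blow-ups in the manner of [A-F1]. We know of no other proof of the general formula. The later work [L-P-T] on equivariant classes of orbits uses these degrees as input.

In this paper we prove the full formula directly. We compare the divisor $E$ of the base scheme with a smaller divisor $E^0$, which records only the tangent lines of the branches and their orders of contact. The contribution of $E^0$ is an integral over regions cut out by Newton polygons (§3). Taylor's formula writes $E-E^0$ as a sum of exceptional divisors of weighted blow-ups, one for each branch, and their contribution telescopes (§4). The formula for irreducible singularities follows in §5.

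Several ingredients have earlier sources. The passage to $\mathbb P^8$, predegree polynomials, and Theorems 2.1 and 5.1 are due to Aluffi and Faber. Over a general point of the curve, our weighted blow-up plays the role of the first two blow-ups of [A-F1]; weighted blow-ups are applied to GL(2)-orbits in [D]. Lemma 1.1 is the familiar principle that piecewise polynomials define Chow classes (see [M-R]), and Lemma 1.3 is a special case of the relation between Segre classes and Newton regions in [A]. Our clusters of branches form the tree of [K-L], and the auxiliary point in §4.1 is an instance of Jouanolou's device.

## §1. The set-up, and the tools

Let $C$ be a plane curve of degree $d$, with equation $F(x,y,z)=0$, over an algebraically closed field of characteristic 0. Chow groups have rational coefficients, and $A_*\mathbb P^8=\mathbb Q[H]/(H^9)$. We view a $3\times3$ matrix as a triple $(\mathbf x,\mathbf y,\mathbf z)$ of linear forms on $\mathbb P^2$. The orbit closure of $C$ is the image of $\mathbb P^8$ under the rational map $(\mathbf x,\mathbf y,\mathbf z)\mapsto F(\mathbf x,\mathbf y,\mathbf z)$.

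A *model* of a variety is a nonsingular variety mapping properly and birationally onto it. We always take models high enough that the finitely many ideals in use become invertible, with all divisors supported on one simple normal crossings divisor. The *minimum* of effective divisors is the divisor of the sum of their ideals; for $\mathbb Q$-divisors we first clear denominators. An infinite argument of a minimum is to be omitted.

A *valuation* is a real-valued discrete valuation, not necessarily normalized, with a center on the model. Thus $v(\min(D,D'))=\min(v(D),v(D'))$.

Let $\pi:X\to\mathbb P^8$ be a model. For a form $G$, let $D(G)$ be the divisor of the ideal of coefficients of $G(\mathbf x,\mathbf y,\mathbf z)$. Put $E=D(F)$, and write $D_\ell$ for the divisor obtained from the equation of a line $\ell$. For a point $p$, put $U_p=\min(D_\ell,D_{\ell'})$, where $\ell,\ell'$ are any two distinct lines through $p$.

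The map from $X$ to the orbit closure pulls the hyperplane class back to $dH-E$. The *adjusted predegree polynomial* (a.p.p.) of $C$ is
$$\pi_*e^{dH-E}=\sum_i a_i\frac{H^i}{i!}.$$
The last nonzero $a_i$ occurs when $i$ is the dimension of the orbit. Since the fibers of the orbit map are cosets of the stabilizer, it equals the degree of the orbit closure times the degree of the closure of the stabilizer. So the problem is to compute $\pi_*(1-e^{-E})$.

We use three general lemmas. If $D'-D$ is supported in a closed set $V$, we regard $e^{-D}-e^{-D'}$ as the class
$$e^{-D}\sum_{n\ge1}\frac{(D-D')^{n-1}}{n!}\cap[D'-D]\in A_*V .$$
This is compatible with flat pull-back and with changes of model ([F], Proposition 2.3).

**Lemma 1.1.** *A linear relation among such classes holds in $A_*V$ provided that, for every valuation $v$, it holds numerically when each divisor $D$ is replaced by $v(D)$.*

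*Proof.* Expand the relation as a power series in the components of the normal crossings divisor. Every monomial involves a component lying in $V$, and so defines a class on $V$, independent of the order of its factors ([F], §2.4).

Suppose some components have a common point. Monomial valuations give them arbitrary positive values in rational ratios, and give all other components the value 0. Hence every monomial in these components has coefficient 0. The remaining monomials are products of divisors with empty intersection. ∎

**Lemma 1.2.** *Let $M_1,\dots,M_r$ be nonsingular closed subvarieties of a nonsingular variety $M$, meeting transversally along $Z$. Let $D$ be the divisor of the ideal $\sum_a I_{M_a}^{n_a}$ on a model of $M$, where $n_a\ge1$. Write*
$$\prod_a\prod_\nu\frac{n_a}{1+n_a\nu}\cap[Z]=\sum_k\sigma_k,$$
*where $\nu$ runs over the Chern roots of the normal bundle of $M_a$, and $\sigma_k$ has codimension $k$ in $M$. Then $1-e^{-sD}$ pushes forward to $\sum_k s^k\sigma_k/k!$ in $A_*Z$.*

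*Proof.* The claim is that $\sum\sigma_k$ is the push-forward of $D/(1+D)$, that is, the Segre class of the ideal. By birational invariance ([F], Proposition 4.2), we may compute on the fiber product of the blow-ups of $M$ along the $M_a$, with exceptional divisors $E_a$. There the ideal defines the complete intersection of the $n_aE_a$, with Segre class $\prod n_aE_a/(1+n_aE_a)$. The intersection of the $E_a$ is the fiber product over $Z$ of the projectivized normal bundles, and pushing forward gives the formula. ∎

A *Newton region* $\mathcal N$ is the convex hull of finitely many quadrants $(j,k)+\mathbb R_{\ge0}^2$, with $(j,k)\in\mathbb Z_{\ge0}^2$. Let $D_{\mathcal N}$ be the minimum of $jD(y)+kD(z)$ over its vertices. For a bounded region $\Delta$, put
$$\mu(\Delta)=\frac{H^6}{4}\iint_\Delta j^2k^2e^{-(j+k)H}\,dj\,dk .$$

**Lemma 1.3.** *If $\mathcal N'\subset\mathcal N$ and $\Delta=\mathcal N\setminus\mathcal N'$ is bounded, then $\pi_*(e^{-D_{\mathcal N}}-e^{-D_{\mathcal N'}})=\mu(\Delta)$.*

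*Proof.* For $n\gg0$, the bundle $\mathcal O(nH-D_{\mathcal N})$ is generated by the monomials of degree $n$ in the nine entries whose degrees $(j,k)$ in $\mathbf y,\mathbf z$ lie in $\mathcal N$. By Kouchnirenko's theorem [K], $(nH-D_{\mathcal N})^8/8!$ is the volume of the convex hull of their exponents. The slice of this polytope over $(j,k)$ is a product of three triangles, of areas $j^2/2$, $k^2/2$, and $(n-j-k)^2/2$. Therefore
$$\int_X e^{nH}(e^{-D_{\mathcal N}}-e^{-D_{\mathcal N'}})=\iint_\Delta\frac{j^2k^2(n-j-k)^2}{8}\,dj\,dk=\int_{\mathbb P^8}e^{nH}\mu(\Delta).$$
Now compare powers of $n$. ∎

For a segment $\Sigma$ from $(j_0,k_0)$ to $(j_1,k_1)$, write $\mu(\Sigma)$ or $\mu((j_0,k_0),(j_1,k_1))$ for the value of $\mu$ on the triangle spanned by $\Sigma$ and the origin. Put $R=|j_1k_0-j_0k_1|$, and parametrize $\Sigma$ linearly by $\theta\in[0,1]$. Integration along rays gives
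$$\mu(\Sigma)=R\int_0^1j^2k^2J(j+k)\,d\theta,\qquad J(s)=\frac{H^6}{24}-\frac{sH^7}{28}+\frac{s^2H^8}{64}.\tag{1.1}$$

Write $\langle\sum b_aH^a\rangle=\sum b_aH^{6+a}/(6+a)!$. On the triangle with vertices $(0,0)$, $(0,m)$, $(n,0)$, the integral of $j^ak^b$ is $n^{a+1}m^{b+1}a!\,b!/(a+b+2)!$. Hence
$$\mu((0,m),(n,0))=\Big\langle\frac{m^3n^3}{(1+mH)^3(1+nH)^3}\Big\rangle.\tag{1.2}$$
In particular $\mu((0,m),(2m,0))=2mQ(m)$, where
$$Q(s)=\Big\langle\frac{4s^5}{(1+sH)^3(1+2sH)^3}\Big\rangle=\frac{4s^5H^6}{6!}-\frac{36s^6H^7}{7!}+\frac{192s^7H^8}{8!}.$$

## §2. The five contributions: statement of the result

Call $p\in C$ *special* if it is a singular point of the support of $C$ or a flex of a nonlinear component. We use the standard facts on Newton polygons and Puiseux series ([B-K], §8.3).

At any $p\in C$, take general coordinates with $p=(1:0:0)$. Let $z=f_i(y)$ be the distinct Puiseux series of $C$ at $p$, called its *branches*, and let $m_i$ be their multiplicities in $F$. Let $\lambda_i$ be the least exponent other than 0 and 1 occurring in $f_i$, with $\lambda_i=\infty$ for a line. Put
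$$c_{ij}=\operatorname{ord}(f_i-f_j),\qquad c_{ii}=\infty,\qquad W_i(c)=\sum_jm_j\min(c_{ij},c).$$
A *cluster at level $c$* is an equivalence class, under the relation $c_{ij}\ge c$, of branches with $\lambda_i<c$.

The five types of contributions are the following.

**(I)** A line of multiplicity $m$ in $C$, meeting the residual curve with multiplicities $r_i$, contributes the antiderivative in $H$, with constant term 0, of
$$\frac{m^3}{2}H^2e^{-dH}\prod_i\Big(1+r_iH+\frac{r_i^2H^2}{2}\Big).$$

**(II)** A component of degree $d'>1$ and multiplicity $m$ contributes
$$2d'm^5\Big(\frac{H^5}{20}-\frac{(5d+18m)H^6}{360}+\frac{(9d+8m)mH^7}{420}-\frac{dm^2H^8}{60}\Big).$$

**(III)** A point $p$ contributes
$$e_1(e_2e_3-e_1e_4-e_5)\,J(e_1),$$
where the $e_i$ are the elementary symmetric functions of the multiplicities of the lines in its tangent cone.

**(IV)** For each line in the tangent cone at $p$, take coordinates in which it is $z=0$, and form the Newton polygon of $F(1,y,z)$. Let $\Sigma$ be a side with slope strictly between $-1$ and $0$, containing $S+1$ lattice points. The coefficients of $F$ along $\Sigma$ define a polynomial of degree $S$; let $s_a$ be the multiplicities of its roots. The side contributes
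$$\mu(\Sigma)-\frac RS\sum_aQ(s_a).$$

**(V)** A cluster at $p$ at level $c$ is divided into parts according to the coefficient of $y^c$. Let $s_a$ be the total multiplicities of the parts, let $S=\sum s_a$, and let $W=W_i(c)$ for any member $i$. The cluster contributes
$$W\Big(Q(S)-\sum_aQ(s_a)\Big).$$
This vanishes except for the finitely many clusters with more than one part.

**Theorem 2.1** (Aluffi–Faber). *The a.p.p. of an arbitrary plane curve $C$ is $e^{dH}(1-\Phi)$, where $\Phi$ is the sum of the contributions (I), (II) of its components and (III), (IV), (V) of its special points.*

Other points may be included in the sum without changing it. Their only possible contribution comes from a side joining $(0,m)$ to $(2m,0)$, with a single root of multiplicity $m$, and this is 0 by (1.2).

*Remark.* These five terms are the negatives of the correction terms in Propositions 3.1–3.5 of [A-F3]. Expanding the integral $\int_0^1j^2k^2J(j+k)\,d\theta$ gives the long polynomial called $L(\Sigma)$ there. In type V, that paper groups conjugate clusters together, and its factor $\ell$ is their number. Its limit conics are indexed by the coefficients of $y^c$ ([A-F4], II, Theorem 2.1), so its multiplicities are our $s_a$.

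*Example 2.1.* At $(1:0:0)$ the quartic $(y^2-xz)^2=y^3z$ has branches $z=y^2\pm y^{5/2}+\cdots$. The terms (III) and (IV) vanish. One cluster splits, at $c=5/2$, and contributes $5(Q(2)-2Q(1))$.

## §3. Contributions from tangent lines

Fix a finite set $\mathcal P\subset C$ containing the special points. Let $m_\ell\ge0$ be the multiplicity of a line $\ell$ as a component of $C$, and let $\ell_i$ be the tangent line of the branch $f_i$. Define
$$E^0=\sum_\ell m_\ell D_\ell+\sum_{p\in\mathcal P}\ \sum_{\substack{i\text{ at }p\\ \lambda_i<\infty}}m_i\min(D_{\ell_i},\lambda_iU_p).$$

**Proposition 3.1.** *With $\Sigma$ running over the sides in (IV),*
$$\pi_*(1-e^{-E^0})=\sum(\mathrm I)+\sum_{p\in\mathcal P}\Big((\mathrm{III})+\sum_\Sigma\mu(\Sigma)\Big).$$

*Proof.* Let $p\in\mathcal P$ have multiplicity $m_p$, and let $\ell$ be a line in its tangent cone. Take $p=(1:0:0)$ and $\ell=\{z=0\}$, with $y=0$ not in the tangent cone. Let $E_{p,\ell}$ be the divisor of the Newton region of $F(1,y,z)$. The factorization of $F$ into branches gives
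$$E_{p,\ell}=\sum_{i\text{ at }p}m_i\min\big(D_\ell,(\operatorname{ord}f_i)U_p\big),$$
where $\operatorname{ord}f_i$ is $\lambda_i$ if $\ell_i=\ell$, and is 1 otherwise. We claim that
$$1-e^{-E^0}=\sum_\ell(1-e^{-m_\ell D_\ell})+\sum_{p}\Big[(1-e^{-m_pU_p})+\sum_{\ell}\big((e^{-m_\ell D_\ell}-e^{-E_{p,\ell}})-(1-e^{-m_pU_p})\big)\Big],$$
where the inner sum is over the lines in the tangent cone at $p$.

By Lemma 1.1 we may test this on a valuation $v$. The bracket for $p$ vanishes if $v(U_p)=0$. If this happens for all $p$, then at most one line of $C$ has $v(D_\ell)>0$, and the identity holds.

Otherwise $v(U_p)>0$ for exactly one $p$, and $v(D_\ell)=0$ for lines not through $p$. The right side reduces to
$$(1-e^{-m_pU_p})+\sum_\ell(e^{-m_pU_p}-e^{-E_{p,\ell}}).$$
At most one tangent line has $v(D_\ell)>v(U_p)$, and for it $v(E_{p,\ell})=v(E^0)$. The others have $v(E_{p,\ell})=m_pv(U_p)$. If there is no such line, then $v(E^0)=m_pv(U_p)$. This proves the claim.

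We now push forward. Write $m=m_p$, and let $n_\ell$ be the multiplicity of $\ell$ in the tangent cone. The Newton polygon runs from $(0,m)$ to $(m-n_\ell,n_\ell)$, then along the sides $\Sigma$ to a point $(r,m_\ell)$, and is horizontal from there on. Here $r$ is the intersection multiplicity at $p$ of $\ell$ with $C-m_\ell\ell$. By Lemma 1.3, the bracket for $p$ pushes forward to
$$\Big[\mu((0,m),(m,0))-\sum_\ell\mu((m-n_\ell,n_\ell),(m,0))\Big]+\sum_\Sigma\mu(\Sigma)-\sum_\ell\mu((0,m_\ell),(r,m_\ell)).$$
By (1.1), the first part equals
$$\frac{mJ(m)}{30}\Big(m^5-10m^2\sum n_\ell^3+15m\sum n_\ell^4-6\sum n_\ell^5\Big),$$
which is (III) by Newton's identities.

It remains to collect the terms belonging to a line $\ell$ of $C$; now write $m=m_\ell$. Put
$$g(u)=\int_0^u\tfrac12s^2e^{-s}\,ds=1-e^{-u}\big(1+u+\tfrac12u^2\big).$$
Lemma 1.2, applied to $\mathbb P^5\subset\mathbb P^8$, gives $\pi_*(1-e^{-mD_\ell})=g(mH)$. The total for $\ell$ is therefore
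$$g(mH)-\sum_i\mu((0,m),(r_i,m))=\int_0^{mH}g'(u)\Big(1-\sum_ig(r_iu/m)\Big)du .$$
Since $g(u)$ is divisible by $u^3$, the derivative of this in $H$ agrees modulo $H^8$ with $mg'(mH)\prod_i(1-g(r_iH))$. As $m+\sum r_i=d$, we obtain (I). ∎

## §4. Contributions from curvature

We now compute $\pi_*(e^{-E^0}-e^{-E})$, for a suitable set $\mathcal P$.

### §4.1. Separating the branches

Take general coordinates. In particular, $(0:0:1)$ lies neither on $C$ nor on a tangent line at a special point. Project from this point to $\mathbb P^1$, with coordinate $t=y/x$. Choose a finite set $T\subset\mathbb P^1$, with $|T|\ge2$, containing the images of the special points and of the points with vertical tangent. Let $\mathcal P$ consist of all points of $C$ over $T$.

There is a Galois cover $\Gamma\to\mathbb P^1$, of degree $\delta$ and unramified outside $T$, over which
$$F=\prod_i(z-f_i)^{m_i}$$
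up to a constant, with distinct sections $f_i$ of $\mathcal O(1)$. Over a point of $T$, their expansions are the branches at the points of that fiber, and we use the notation $\lambda_i,c_{ij},W_i(c)$ of §2. Branches at different points have $c_{ij}=0$. The one exception is a point with vertical tangent. It is not special, and it gives two expansions with $\lambda_i=\lambda_j=c_{ij}=1/2$.

On $\Gamma$, let $C_{ij}$ be the divisor of $f_i-f_j$, with $C_{ii}=\infty$. For nonlinear $f_i$, let $\Lambda_i=\sum\rho\lambda_i\gamma$, summed over the points $\gamma$ above $T$, where $\rho$ is the ramification index at $\gamma$. For linear $f_i$, put $\Lambda_i=\infty$. Two series that agree below some order have the same nonlinear terms below that order, so
$$\text{at each point of }\Gamma,\text{ either }\Lambda_i=\Lambda_j\text{ or }\Lambda_i,\Lambda_j\ge C_{ij}.\tag{4.1}$$

Let $\tau$ be the class of $\mathcal O_{\mathbb P^1}(1)$. For nonlinear $f_i$ and $j\ne i$ we have
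$$C_{ij}\equiv\tau,\qquad\Lambda_i\equiv(2|T|-3)\tau.\tag{4.2}$$
For the second formula, view $f=f_i$ as a homogeneous function of $(x,y)$ of degree 1. Then $f_{yy}/x^2=f_{xx}/y^2$ is a rational section of $\mathcal O(-3)$. It has order $\rho(\lambda_i-2)$ at the points above $T$, and no other zeros or poles.

Next we need a point at which to take Taylor expansions. In the $\mathbb P^5$ of pairs $(\mathbf x,\mathbf y)$, the proportional pairs form a Segre variety $\mathbb P^2\times\mathbb P^1$, with normal bundle $T_{\mathbb P^2}\otimes T_{\mathbb P^1}$. Let $Y$ be the blow-up of $\mathbb P^5$ along the disjoint planes $\mathbb P^2\times\{t_0\}$, $t_0\in T$. By [F], B.6.10, the proper transform $Z\cong\mathbb P^2\times\mathbb P^1$ has normal bundle
$$T_{\mathbb P^2}\otimes\mathcal O\big((2-|T|)\tau\big).\tag{4.3}$$
We write $h$ for the hyperplane class of this $\mathbb P^2$, and assume that $X$ dominates $Y$.

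Each form $\mathbf y-t_0\mathbf x$, $t_0\in T$, defines a line in the plane at every point of $Y$ (use $\mathbf x$ if $t_0=\infty$). Let $\Omega\subset Y\times\mathbb P^2$ be the open set where the point $o\in\mathbb P^2$ lies on none of these lines. Then $t=\mathbf y(o)/\mathbf x(o)$ is a morphism $\Omega\to\mathbb P^1$. Where $t$ is finite, normalize $\mathbf x(o)=1$ and write
$$\mathbf y=t\mathbf x+\mathbf a,\qquad\mathbf a(o)=0.$$
Near a point of $T$, which we may take to be $t=0$, the set $\Omega$ is the chart $\mathbf a=t\alpha$ of the blow-up. It has coordinates $(o,\mathbf x,t,\alpha)$, and $Z$ is defined by $\alpha=0$. Away from $T$ the same holds with $\alpha=\mathbf a$.

It follows that $\Omega'=\Omega\times_{\mathbb P^1}\Gamma$ is a nonsingular variety, flat and surjective over $Y$. The inverse image $Z'$ of $Z$ is an affine bundle over $\mathbb P^2\times\Gamma$, whose fiber is the set of points $o$ off a line. We take divisors on $\Gamma$ up to numerical equivalence. Then pull-back identifies $A_*Z=\mathbb Q[h,\tau]/(h^3,\tau^2)$ with $A_*Z'$, and a point of $\Gamma$ has class $\tau/\delta$.

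From now on we work on a model $X'$ of $X\times_Y\Omega'$. Let $D_Z$ be the divisor of the ideal of $Z'$. Put
$$\mathbf z_i=f_i(t)\mathbf x+f_i'(t)\mathbf a .$$
This is regular, since $tf_i'(t)$ is regular above $t=0$. The form $\mathbf z-\mathbf z_i$ is the equation of the tangent line to the $i$-th sheet at $t$, evaluated on the matrix, so it does not depend on the coordinates on $\mathbb P^1$. Let $L_i$ be the divisor of its ideal of coefficients.

### §4.2. The base divisor

**Lemma 4.1.** *On $X'$,*
$$E=\sum_im_i\min(L_i,\Lambda_i+2D_Z),\qquad E^0=\sum_im_i\min(L_i,\Lambda_i).$$
*Moreover, if $v$ is a valuation and $i$ maximizes $v(L_i)$, then $v(L_j)=\min(v(L_i),v(C_{ij}))$ for all $j$.*

*Proof.* Fix $v$. Extend it to polynomials and formal power series over its valuation ring by taking the least value of a coefficient. By Gauss's lemma, this extension is additive on products.

Scale the matrix to have value 0. If $v(\mathbf x)$ and $v(\mathbf y)$ are both positive, then $E$, $E^0$, and all $L_i$ have value 0, because $(0:0:1)\notin C$. So assume otherwise. Choose coordinates so that the center of $v$ on $\mathbb P^1$ is $t=0$ or the generic point, and normalize $\mathbf x(o)=1$. Put $u=v(t)$ if this center is in $T$, and $u=0$ otherwise. With $w=v(D_Z)$, we have $v(\mathbf a)=u+w$.

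Complete $\mathbf x$ to a basis $\mathbf x,\xi_1,\xi_2$ of the linear forms over the valuation ring, with $\xi_1(o)=\xi_2(o)=0$, and set $\mathbf x=1$. Taylor's formula gives an identity of power series in $\xi_1,\xi_2$:
$$F(\mathbf x,\mathbf y,\mathbf z)=\prod_i\Big((\mathbf z-\mathbf z_i)-\sum_{n\ge2}\frac{f_i^{(n)}(t)}{n!}\,\mathbf a^n\Big)^{m_i}.$$
For linear $f_i$ the inner sum is zero. For nonlinear $f_i$ and $n\ge2$,
$$v\big(f_i^{(n)}(t)\,\mathbf a^n\big)\ge v(\Lambda_i)+nw,\qquad\text{with equality for }n=2.$$
Over $T$ this follows by differentiating the Puiseux series, since $\lambda_i(\lambda_i-1)\ne0$. Elsewhere all derivatives are regular and $f_i''$ is a unit.

The term $\mathbf z-\mathbf z_i$ has degree at most 1 in $\xi_1,\xi_2$, while $\mathbf a^n$ is homogeneous of degree $n$. So no cancellation occurs, and the $i$-th series has value $\min(v(L_i),v(\Lambda_i)+2w)$. This proves the formula for $E$.

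In the formula for $E^0$, the terms from lines agree by definition. If $u=0$, the other terms vanish on both sides. Suppose $u>0$, so that $v(\mathbf y)=u$. Write $f_i=b_0+b_1t+g$ with $\operatorname{ord}g=\lambda_i$. Let $\ell$ be the line $z=b_0x+b_1y$, and let $p=(1:0:b_0)$. Since $v(g\mathbf x+g'\mathbf a)\ge\lambda_iu$, we get
$$\min(v(L_i),v(\Lambda_i))=\min(v(D_\ell),\lambda_iu),\qquad v(U_p)=\min(v(D_\ell),u).$$
If $\lambda_i>1$, the first expression equals $\min(v(D_\ell),\lambda_iv(U_p))$, as required. At a vertical tangent, the two sheets together give $2\min(v(U_p),u/2)=\min(u,2v(U_p))$. This is again the required term, since the tangent line is $y=0$.

Finally, for $g=f_i-f_j$ we have $v(g'\mathbf a)\ge v(g)$. Hence $v(\mathbf z_i-\mathbf z_j)=v(g)=v(C_{ij})$, and the last assertion follows from the ultrametric inequality. ∎

For nonlinear $f_i$, put
$$B_i=\min(L_i,\Lambda_i+2D_Z)-\min(L_i,\Lambda_i).$$
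Then $E-E^0=\sum m_iB_i$, and each $B_i$ is supported over $Z'$. Define
$$b(s)=\frac{4s^6}{6!}-\frac{36s^7h}{7!}+\frac{192s^8h^2}{8!}.$$

**Lemma 4.2.** *For $\gamma\in\Gamma$ and an integer $n\ge0$, push-forward to $Z'$ gives*
$$1-e^{-sB_i}\ \mapsto\ b'(s)+(\Lambda_i-\tau)\big(sb'(s)-b(s)\big),\qquad 1-e^{-s\min(B_i,n\gamma)}\ \mapsto\ n\,b(s)[\gamma].$$

*Proof.* Divide $\mathbf z-\mathbf z_i$ by a local equation of $\Lambda_i$. The result is a fiber coordinate on the bundle $\mathcal O_{\mathbb P^5}(1)(-\Lambda_i)^{\oplus3}$ over $\Omega'$. We may take $X'$ to be a model of the projective completion of this bundle. Then $B_i$ is the divisor of $I_0+I_{Z'}^2$, where $I_0$ is the ideal of the zero section, so Lemma 1.2 applies.

Put $q=\Lambda_i-\tau\equiv2(|T|-2)\tau$. Along $Z'$, the normal bundle of the zero section has three Chern roots equal to $h-q$. By (4.3), the doubled Chern roots of the normal bundle of $Z'$ are $2\nu-q$, with $\nu$ a root of $T_{\mathbb P^2}$. For $q=0$, the product in Lemma 1.2 would be
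$$\frac4{(1+h)^3(1+2h)^3}=4-36h+192h^2 .$$
Subtracting $q$ from all five roots multiplies the term of degree $k$ by $(1-q)^{-5-k}=1+(5+k)q$. This gives the first formula.

For the second, add $I_\gamma^n$ to the ideal. This multiplies the product by $n[\gamma]$, and $q[\gamma]=0$. ∎

### §4.3. Adding up the branches

**Proposition 4.3.** *With the notation of §2,*
$$\pi_*(e^{-E^0}-e^{-E})=\sum(\mathrm{II})+\sum_{p\in\mathcal P}\Big(\sum(\mathrm V)-\sum_\Sigma\frac RS\sum_aQ(s_a)\Big).$$

*Proof.* By Lemma 4.1, the divisor $E-E^0$ on $X$ is supported over $Z$. So the class can be pushed forward to $Z$, and by flat base change ([F], Proposition 1.7) it can be computed on $Z'$. Its support avoids the matrices with $\mathbf x=\mathbf y=0$, so $H=h+\tau$ there. Taking degrees against powers of $H$, the passage from $A_*Z$ to $A_*\mathbb P^8$ is
$$h^k\mapsto(3-k)H^{5+k},\qquad\tau h^k\mapsto H^{6+k};\qquad\text{in particular }\ \tau\,b(s)\mapsto sQ(s).\tag{4.4}$$

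*Step 1: a telescoping identity.* Let $\Theta$ be the sum of the points of $\Gamma$ above $T$. Fix an integer $N$ larger than all multiplicities in the $C_{ij}$, $i\ne j$. For $\gamma$ in $\Theta$ and $1\le n\le N$, divide the nonlinear indices into classes by the relation
$$\operatorname{ord}_\gamma C_{ij}\ge\operatorname{ord}_\gamma\Lambda_i+n .$$
By (4.1) this is an equivalence relation. The class of $i$ is its cluster at level $\lambda_i+n/\rho$.

Let $\kappa$ run over all these classes, each labeled by its $\gamma$ and $n$, and choose $i\in\kappa$. Put
$$S_\kappa=\sum_{j\in\kappa}m_j,\qquad k_\kappa=\operatorname{ord}_\gamma\Big(S_\kappa\Lambda_i+\sum_{j\notin\kappa}m_jC_{ij}\Big),\qquad K_i=m_i\Lambda_i+\sum_{j\ne i}m_jC_{ij}.$$
The last two sums include the linear indices, and $k_\kappa$ is independent of the choice of $i$. We claim that
$$\begin{aligned}e^{-E^0}-e^{-E}={}&\sum_\kappa e^{-k_\kappa\gamma}\big(e^{-S_\kappa\min(B_i,(n-1)\gamma)}-e^{-S_\kappa\min(B_i,n\gamma)}\big)\\&+\sum_{i\text{ nonlinear}}e^{-K_i}\big(e^{-m_i\min(B_i,N\Theta)}-e^{-m_iB_i}\big).\end{aligned}\tag{4.5}$$

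By Lemma 1.1 we may test this on a valuation $v$. Let $i$ maximize $v(L_i)$. Lemma 4.1 and (4.1) give, for all $j$ and all $\epsilon\ge0$,
$$\min\big(v(L_j),v(\Lambda_j)+\epsilon\big)=\min\big(v(C_{ij}),v(L_i),v(\Lambda_i)+\epsilon\big).$$
If $v(L_i)\le v(\Lambda_i)$, then all $v(B_j)$ vanish, and so does every term of (4.5). Otherwise $f_i$ is nonlinear, and we put
$$\omega(\beta)=\sum_jm_j\min\big(v(C_{ij}),v(\Lambda_i)+\beta\big).$$
Then
$$v(E^0)=\omega(0),\qquad v(E)=\omega(v(B_i)),\qquad v(B_j)=\min\big(v(B_i),\max(0,v(C_{ij}-\Lambda_i))\big).$$

The last equality shows that only two kinds of terms survive in (4.5): the $i$-th term of the second sum, and the terms of classes $\kappa$ containing $i$ with $v(\gamma)>0$. It also shows that $i$ may be used as the representative of these classes.

For such a class, $\omega(\beta)=k_\kappa v(\gamma)+S_\kappa\beta$ on the interval $(n-1)v(\gamma)\le\beta\le nv(\gamma)$. For $\beta\ge Nv(\Theta)$, we have $\omega(\beta)=v(K_i)+m_i\beta$. So the surviving terms are the successive decrements of $e^{-\omega(\beta)}$ as $\beta$ goes from 0 to $v(B_i)$. This proves (4.5).

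*Step 2: push-forward.* By Lemma 4.2, the term of $\kappa$ gives $b(S_\kappa)[\gamma]$.

For the $i$-th term of the second sum, put $m=m_i$, $q=\Lambda_i-\tau$, and $\mathcal W_i=K_i+mN\Theta$. By (4.2), $K_i\equiv d\tau+mq$. With $b$ and $b'$ evaluated at $m$, the term gives
$$(1-d\tau-mq)\big(b'+q(mb'-b)-N\Theta\,b\big)=b'-d\tau\Big(b'-\frac bm\Big)-\mathcal W_i\,\frac bm .$$
Under (4.4), the part not involving $\mathcal W_i$ becomes
$$\frac{m^5H^5}{10}-\frac{m^6H^6}{10}+\frac{4m^7H^7}{105}-d\Big(\frac{m^5H^6}{36}-\frac{3m^6H^7}{70}+\frac{m^7H^8}{30}\Big).$$
A component of degree $d'$ has $d'$ sheets, and their sum is (II).

*Step 3: summation by parts.* What remains is a sum over $T$. A point of $T$ has $\delta/\rho$ preimages $\gamma$, each of class $\tau/\delta$, and all give the same data up to relabeling. Its contribution is thus
$$\sum_\kappa\frac{S_\kappa}{\rho}\,Q(S_\kappa)-\sum_{i\text{ nonlinear}}W_i\Big(\lambda_i+\frac N\rho\Big)Q(m_i),\tag{4.6}$$
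where $\kappa$ now runs over the classes at one $\gamma$.

If $\kappa$ contains $i$ and has level $c=\lambda_i+n/\rho$, then $S_\kappa/\rho=W_i(c)-W_i(c-1/\rho)$. Substitute this in (4.6). For $n<N$, the classes with label $n+1$ inside $\kappa$ are its parts, so the terms with the factor $W_i(c)$ add up to (V). For $n=N$ the classes are single branches, and these terms cancel the second sum. We are left with
$$-\sum_{\kappa:\ n=1}W_i(\lambda_i)\,Q(S_\kappa).$$

A class with $n=1$ consists of branches at one point with the same tangent, the same $\lambda_i$, and the same coefficient of $y^{\lambda_i}$. The branches belonging to a side $\Sigma$ from $(j_0,k_0)$ to $(j_1,k_1)$, with $j_0<j_1$, have
$$\lambda_i=\frac{j_1-j_0}{k_0-k_1},\qquad W_i(\lambda_i)=j_0+\lambda_ik_0=\frac R{k_0-k_1}.$$
A root of multiplicity $s_a$ of the polynomial of $\Sigma$ yields $(k_0-k_1)/S$ leading coefficients, each with total multiplicity $s_a$. So $\Sigma$ gives $-(R/S)\sum Q(s_a)$.

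At a vertical tangent on a component of multiplicity $m$, there are two classes, each with $W_i(\lambda_i)=m$. They give $-2mQ(m)$, which is the stated term for the side from $(0,m)$ to $(2m,0)$. ∎

### §4.4. Conclusion

*Proof of Theorem 2.1.* Adding Propositions 3.1 and 4.3 gives $\pi_*(1-e^{-E})=\Phi$, since the nonspecial points of $\mathcal P$ contribute 0. Hence $\pi_*e^{dH-E}=e^{dH}(1-\Phi)$. ∎

## §5. Irreducible singularities

Every term of $\Phi$ is divisible by $H^3$, and the sum $\Phi_p$ of the terms of a point $p$ is divisible by $H^6$. So $p$ contributes a factor $1-\Phi_p$ to the a.p.p.

Suppose that $C$ is reduced and analytically irreducible at $p$, with multiplicity $m$, and meets its tangent line there with finite multiplicity $n$. Let $e_1/m<\dots<e_r/m$ be the characteristic exponents of its Puiseux series. Put $d_j=\gcd(m,e_1,\dots,e_j)$, so that $d_0=m$ and $d_r=1$. Set $e_0=n$, $e_{r+1}=0$, and
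$$P(a,b)=\frac{a^2b^2}{(1+aH)^3(1+bH)^3}-\frac4{(1+H)^3(1+2H)^3}.$$

**Theorem 5.1** ([A-F3], Theorem 5.1). *The point $p$ contributes to the a.p.p. the factor*
$$1-\Big\langle mnP(m,n)+\sum_{j=0}^r(e_{j+1}-e_j)\,d_j\,P(d_j,2d_j)\Big\rangle .$$

*Example 5.1.* For the point in Example 2.1 we have $(m,n,e_1)=(2,4,5)$. The formula gives $\Phi_p=\langle10P(2,4)\rangle=5(Q(2)-2Q(1))$, as found there.

*Proof of Theorem 5.1.* The term (III) vanishes, and the only side joins $(0,m)$ to $(n,0)$. So $\Phi_p$ is $\mu((0,m),(n,0))$ plus the part of (4.6) belonging to $p$.

There are $m$ branches, each with $m_i=1$, $\lambda_i=n/m$, and $W_i(\lambda_i)=n$. Each class $\kappa$ increases $W_i$ by $S_\kappa/\rho$ for each of its $S_\kappa$ members. Hence this part of (4.6) equals
$$\sum_\kappa\frac{S_\kappa}\rho\big(Q(S_\kappa)-S_\kappa Q(1)\big)-mnQ(1).$$
For $0\le j<r$ and $e_j/m<c\le e_{j+1}/m$, there are $m/d_j$ clusters at level $c$, each with $d_j$ members. Beyond $e_r/m$ the clusters are single branches and contribute 0. Therefore
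$$\Phi_p=\mu((0,m),(n,0))-mnQ(1)+\sum_{j=0}^{r-1}(e_{j+1}-e_j)\big(Q(d_j)-d_jQ(1)\big).$$
By (1.2), the first two terms add up to $\langle mnP(m,n)\rangle$. Also $Q(s)-sQ(1)=\langle sP(s,2s)\rangle$, and the term $j=r$ in the statement vanishes because $P(1,2)=0$. ∎

## References

[A] P. Aluffi, *Segre classes as integrals over polytopes*, J. Eur. Math. Soc. 18 (2016); arXiv:1307.0830.

[A-F1] P. Aluffi, C. Faber, *Linear orbits of smooth plane curves*, J. Algebraic Geom. 2 (1993), 155–184.

[A-F2] P. Aluffi, C. Faber, *Plane curves with small linear orbits*, I, Ann. Inst. Fourier 50 (2000), 151–196; II, Internat. J. Math. 11 (2000), 591–608.

[A-F3] P. Aluffi, C. Faber, *Linear orbits of arbitrary plane curves*, Michigan Math. J. 48 (2000), 1–37; arXiv:math/9912092.

[A-F4] P. Aluffi, C. Faber, *Limits of PGL(3)-translates of plane curves*, I and II, J. Pure Appl. Algebra 214 (2010); arXiv:0706.1301, arXiv:0706.1304.

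[B-K] E. Brieskorn, H. Knörrer, *Plane algebraic curves*, Birkhäuser, 1986.

[D] A. Deopurkar, *Equivariant classes of orbits in GL(2)-representations*, arXiv:2405.09849.

[F] W. Fulton, *Intersection theory*, Springer, 1984.

[K] A. G. Kouchnirenko, *Polyèdres de Newton et nombres de Milnor*, Invent. Math. 32 (1976), 1–31.

[K-L] T.-C. Kuo, Y.-C. Lu, *On analytic function germs of two complex variables*, Topology 16 (1977), 299–310.

[L-P-T] M. Lee, A. Patel, D. Tseng, *Equivariant degenerations of plane curve orbits*, arXiv:1903.10069.

[M-R] S. Molcho, D. Ranganathan, *A case study of intersections on blowups of the moduli of curves*, arXiv:2106.15194.
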